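\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Kr}{K_{\rm rad.}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Radial curvature and singular spectrum]{The radial curvature of an end that makes the singular spectrum vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumura proved that a complete $n$-manifold has no eigenvalue above $\frac{(n-1)^2}{4}$ if the radial curvature of one expanding end satisfies $\Kr+1=o(r^{-1})$. We prove that, under the same hypothesis, the spectrum above $\frac{(n-1)^2}{4}$ is purely absolutely continuous and has infinite multiplicity. Thus $r^{-1}$ is the borderline rate for the singular continuous spectrum as well, as Jitomirskaya and Liu expected. The theorem holds for differential forms of every degree. It requires no symmetry, no derivative of the curvature, and nothing about the rest of the manifold. If all ends are of this kind and the core is compact, then the Hodge Laplacian has no singular continuous spectrum, and its absolutely continuous part is that of hyperbolic space. An example shows that the limiting absorption principle can fail under these hypotheses.
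\end{abstract}
\maketitle

\section{Introduction}

The Laplacian of a noncompact complete Riemannian manifold has a unique self-adjoint realization, and its spectrum splits into point, singular continuous and absolutely continuous parts. A basic problem is to read off this splitting from the curvature at infinity. This paper concerns ends whose curvature tends to $-1$. The model is hyperbolic space, where the spectrum on functions is $[\frac{(n-1)^2}{4},\infty)$ and is purely absolutely continuous.

We first recall the known decay conditions. Embedded eigenvalues were excluded by Pinsky \cite{P} for rotationally symmetric surfaces with $\Kr+1$ integrable, and by Donnelly \cite{D2} on Hadamard manifolds with, roughly, $\Kr+1=O(r^{-3-\epsilon})$. Kumura \cite{K10} found the borderline: $o(r^{-1})$ excludes them and $O(r^{-1})$ does not. See also \cite{IS1,JL1}.

For the continuous spectrum a gap remained. Absolute continuity was obtained from the limiting absorption principle when $\Kr+1=O(r^{-1-\epsilon})$ \cite{K13}; see \cite{IS2} for a general framework. On the other side, Jitomirskaya and Liu \cite{JL2} constructed embedded singular continuous spectrum with $\Kr+1=O(h(r)/r)$, for any prescribed $h\to\infty$. They conjectured that $r^{-1}$ is the threshold here too. For Schr\"odinger operators on a half-line the corresponding statements are theorems of Remling \cite{R} and Kiselev \cite{Ki}. Their proofs use Pr\"ufer variables, which are not available without symmetry. Such one-dimensional theorems need not survive in higher dimensions, as the counterexample to Simon's $L^2$ conjecture in \cite{BY} shows.

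Less is known for differential forms. Donnelly \cite{D1} computed the spectrum of hyperbolic space. Mazzeo \cite{M1,M2} treated the essential spectrum and unique continuation at infinity for conformally compact metrics. To our knowledge, even the absence of embedded eigenvalues has not been proved in the intermediate degrees from a condition on the radial curvature alone.

We now fix the setting, using the terminology of \cite{K10}. Throughout, $(M,g)$ is complete and connected, of dimension $n\ge2$. For an open set $U\subset M$, we call $M-U$ an \emph{end with radial coordinates} if $S:=\partial U$ is a compact connected smooth hypersurface whose outward normal exponential map is a diffeomorphism onto $M-\overline U$. The set $U$ need not be relatively compact. We write
\begin{align*}
&r=\operatorname{dist}(U,\cdot),\qquad S(t)=\{r=t\},\qquad B(s,t)=\{s<r<t\};\\
&\Kr=\text{the sectional curvature of the planes containing }\nabla r;\\
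&\cA=\text{the shape operator }\nabla dr\text{ of the hypersurfaces }S(r);\\
&\cA^{[q]}=\text{the derivation induced by $\cA$ on the $q$-forms of }S(r);\\
&\Delta_p=\delta_Md_M+d_M\delta_M,\qquad H_p=\delta_Md_M\quad\text{on $L^2$ $p$-forms};\\
&c_p=\tfrac12(n-1-2p).
\end{align*}
Here $H_p$ is the self-adjoint operator of the closed form $\|d_M\omega\|^2$, so that $H_0=-\Delta$. By the Hodge decomposition, the part of $\Delta_p$ in $(0,\infty)$ is unitarily equivalent to that of $H_p\oplus H_{p-1}$. We say that an operator has \emph{infinite Lebesgue spectrum on $I$} if its part in $I$ is unitarily equivalent to multiplication by $\lambda$ on $L^2(I,d\lambda;\ell^2)$. It then has neither eigenvalues nor singular continuous spectrum in $I$.

Our first theorem is formulated through the shape operators.

\begin{thm}\label{main}
Let $c\in\R$, and let $I\subset(c^2,\infty)$ be a compact interval. There is $\eps=\eps(c,I)>0$ with the following property. Let $0\le p\le n-1$, let $M$ have an end with radial coordinates, and put
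\[
\Theta_q=\Delta r-2c-2\cA^{[q]}.
\]
Assume that, for some $\sigma>0$ and all large $r$,
\begin{gather}
|\Theta_p|\le\eps/r,\tag{$*_1$}\\
\Theta_{p+1}\le-\sigma,\qquad \sigma\le\Theta_{p-1}\le\sigma^{-1}.\tag{$*_2$}
\end{gather}
Conditions in the degrees $-1$ and $n$ are void. Then $H_p$ has infinite Lebesgue spectrum on $I$.
\end{thm}

For functions, only the mean curvature has to converge. The next theorem therefore also covers ends modelled on the other symmetric spaces of rank one.

\begin{thm}\label{fun}
Let $M$ have an end with radial coordinates on which $\cA\ge\sigma>0$ for large $r$ and $\Delta r=2c+o(r^{-1})$. Then $-\Delta$ has infinite Lebesgue spectrum on $(c^2,\infty)$.
\end{thm}

We next pass to the radial curvature. As in \cite{K10}, we assume that for some $r_0>0$
\begin{equation}\label{convex}
\nabla dr\ge0\quad\text{on }S(r_0),\qquad \Kr\le0\quad\text{on }B(r_0,\infty).
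\end{equation}

\begin{thm}\label{curv}
Let $M$ have an end with radial coordinates satisfying \eqref{convex}, and let $0\le p\le n-1$.
\begin{enumerate}[$(1)$]
\item If $\Kr+1=o(r^{-1})$, then $H_p$ has infinite Lebesgue spectrum on $(c_p^2,\infty)$. In particular, $-\Delta$ is purely absolutely continuous on $(\frac{(n-1)^2}{4},\infty)$.
\item For each compact interval $I\subset(c_p^2,\infty)$ there is $\eps'=\eps'(n,I)>0$ such that $H_p$ has infinite Lebesgue spectrum on $I$ whenever $\limsup r|\Kr+1|<\eps'$.
\end{enumerate}
\end{thm}

When every end is of this kind, the continuous part of the Hodge Laplacian is determined completely.

\begin{thm}\label{all}
Suppose that, outside a compact set, $M$ is a finite nonempty union of ends with radial coordinates, each satisfying \eqref{convex} and $\Kr+1=o(r^{-1})$. Then the spectrum of each $H_p$ in $(0,c_p^2)$ is discrete. For every $0\le p\le n$, the operator $\Delta_p$ has no singular continuous spectrum, and its absolutely continuous part is unitarily equivalent to that of $\Delta_p$ on hyperbolic $n$-space.
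\end{thm}

By the examples of \cite{K10} and \cite{JL2}, the rate in Theorem \ref{curv}\,(1) is sharp. The following example, constructed in Section 8, shows that the theorem cannot be obtained from a limiting absorption principle.

\begin{thm}\label{ex}
There is a rotationally symmetric metric on $\R^n$ with $\Kr<0$ and $\Kr+1=O(1/(r\log r))$, and there is $\phi\in C_0^\infty(\R^n)$, such that for $\lambda=\frac{(n-1)^2}{4}+1$
\[
\lim_{\kappa\downarrow0}\operatorname{Im}\big\la(-\Delta-\lambda-i\kappa)^{-1}\phi,\phi\big\ra=\infty .
\]
\end{thm}

The overall plan is that of Remling \cite{R}. The spectral measures are shown to have dimension close to $1$, while their singular parts are confined to a set of smaller dimension. The second point is the difficult one, because different directions at infinity may resonate at different energies. We obtain it from a space-time estimate for the wave equation on the end (Section 5). An outgoing wave stays near a light cone, so the reflections that it produces at different radii are nearly orthogonal. The estimate uses a multiplier in the tradition of Morawetz \cite{Mo} and Dafermos--Rodnianski \cite{DR}. We also borrow the energy function of Kato \cite{Ka} and Kumura \cite{K10}, the convexity method of Agmon--Nirenberg \cite{AN}, and the approximate eigenvectors of Christ--Kiselev--Last \cite{CKL}.

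\section{Geometric situation}

The curvature hypotheses enter only through the following comparison, which is essentially \cite[Propositions 2.1 and 2.2]{K10}.

\begin{prop}\label{comp}
Under \eqref{convex}, $\limsup r|\cA-1|\le\frac12\limsup r|\Kr+1|$.
\end{prop}

\begin{proof}
Let $A>\limsup r|\Kr+1|$. By Riccati comparison, $\cA\ge0$ on $B(r_0,\infty)$. For large $r$, the eigenvalues of $\cA$ then lie between nonnegative solutions of $f'+f^2=1\pm A/r$. Write this equation as $(f-1)'=-(f+1)(f-1)\pm A/r$. It gives first $f\to1$, and then $r(f-1)\to\pm A/2$.
\end{proof}

From now on $p$, $c$ and $I$ are as in Theorem \ref{main}. We identify the end with $(0,\infty)\times S$, so that $g=dr^2+g_r$. On the forms of $S$ we use the $r$-dependent inner product
\[
\la\xi_1,\xi_2\ra=e^{-2cr}\int_S g_r(\xi_1,\overline{\xi_2})\,dA .
\]
Its norm is $\|\cdot\|$ and its real part is $[\cdot,\cdot]$. We put $(\xi_1,\xi_2)=\la\xi_1,\overline{\xi_2}\ra$. Let $d$ be the exterior derivative of $S$, let $\delta$ be its adjoint, and let a prime denote $\partial/\partial r$. Since $g_r'=2g_r(\cA\,\cdot,\cdot)$, we have for $q$-forms
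\begin{equation}\label{der}
\la\xi_1,\xi_2\ra'=\la\xi_1',\xi_2\ra+\la\xi_1,\xi_2'\ra+\la\Theta_q\xi_1,\xi_2\ra .
\end{equation}
We abbreviate $\eta=\Theta_p$, $\Theta^+=-\Theta_{p+1}$ and $\Theta^-=\Theta_{p-1}$. Thus $|\eta|\le\eps/r$ and $\Theta^\pm\ge\sigma$.

A $p$-form on the end is written as $\omega=e^{-cr}(b+dr\wedge a)$, with $b$ and $a$ tangential. Then
\[
d_M\omega=e^{-cr}(db+dr\wedge\pi),\qquad\text{where}\quad\pi=b'-cb-da .
\]
Also $\int|\omega|^2dv_g=\int(\|b\|^2+\|a\|^2)\,dr$, and likewise for $d_M\omega$. We put $P=\pi+cb$. For $p=0$ we have $a=0$ and $P=b'$.

\begin{prop}\label{eqs}
Let $\lambda=c^2+k^2$. If $\delta_M\omega=0$ and $(\delta_Md_M-\lambda)\omega=e^{-cr}(F+dr\wedge F_0)$, then
\begin{equation}\label{sys}
\begin{aligned}
b'&=P+da, & P'&=-k^2b+\delta db+c\,da-\eta\pi-F,\\
\delta\pi&=-\lambda a-F_0,\qquad & a'&=\delta b-(c+\Theta^-)a .
\end{aligned}
\end{equation}
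If $F=F_0=0$ and $\lambda\ne0$, the last equation follows from the other three.
\end{prop}

\begin{proof}
The first equation is the definition of $P$. Test the equation for $\omega$ against tangential forms and integrate by parts with \eqref{der}. This gives
\begin{equation}\label{pi}
\pi'=-(c+\eta)\pi+\delta db-\lambda b-F ,
\end{equation}
which is the second equation. Testing against normal forms gives the third. Testing $\delta_M\omega=0$ against tangential forms gives the fourth. For the last claim, differentiate $\lambda\la a,\xi\ra=-\la\pi,d\xi\ra$ for a fixed $\xi$, and use \eqref{pi} and $d^2=0$.
\end{proof}

By a \emph{solution} we mean a form with $\delta_Md_M\omega=\lambda\omega$, where $\lambda\in I$. We then take $k=\sqrt{\lambda-c^2}>0$. A weak solution is coclosed and satisfies $\Delta_p\omega=\lambda\omega$, so it is smooth. If it vanishes on an open subset of a connected domain, it vanishes identically \cite{AKS}.

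We shall fix $\eps$ small, depending on $c$ and $I$, and then a large radius $R$. The letter $C$ denotes constants depending only on $c$ and $I$. Constants $C_*$ may also depend on the manifold and on $R$.

For a solution $\psi$ and a smooth form $\varphi$ with compact support in $[R,\infty)\times S$, Green's formula reads
\begin{equation}\label{green}
\int_{B(R,\infty)}g\big(\psi,(\delta_Md_M-\lambda)\varphi\big)\,dv_g=W(\psi,\varphi)\big|_{r=R},
\end{equation}
where $W(\psi,\varphi)=(b_\psi,\pi_\varphi)-(\pi_\psi,b_\varphi)$.

\section{Analytic propositions}

This section contains two energy identities and a trace inequality. The identities use only \eqref{der}, \eqref{sys}, $d^2=0$, and the fact that $\delta$ is the adjoint of $d$. Put
\[
N=\|P\|^2+k^2\|b\|^2,\qquad L=\|db\|^2+\lambda\|a\|^2,\qquad X=N-L .
\]

\begin{prop}\label{stat}
For any real $k^2$, the equations \eqref{sys} imply
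\begin{equation}\label{Xprime}
\begin{aligned}
X'={}&[\Theta^+db,db]+\lambda[\Theta^-a,a]+k^2[\eta b,b]-[\eta P,P]+2c[\eta b,P]\\
&-2[F,P]-2c[F_0,a].
\end{aligned}
\end{equation}
For solutions, the Wronskian $W$ and the flux $J=\operatorname{Im}\la P,b\ra$ are independent of $r$, and
\begin{equation}\label{flux}
N=\|P-ikb\|^2+2kJ .
\end{equation}
\end{prop}

\begin{proof}
From \eqref{der} and \eqref{sys} we get
\begin{equation}\label{four}
\begin{aligned}
(\|P\|^2)'={}&-2k^2[b,P]+2[db,dP]+2c[a,\delta P]\\
&-[\eta P,P]+2c[\eta b,P]-2[F,P],\\
(\|b\|^2)'={}&2[P,b]+2[a,\delta b]+[\eta b,b],\\
(\|db\|^2)'={}&2[db,dP]-[\Theta^+db,db],\\
(\|a\|^2)'={}&2[a,\delta b]-2c\|a\|^2-[\Theta^-a,a].
\end{aligned}
\end{equation}
Insert $\delta P=c\,\delta b-\lambda a-F_0$. The terms $[a,\delta b]$ cancel because $\lambda=c^2+k^2$, and \eqref{Xprime} follows.

For two solutions, \eqref{pi} gives
\[
(\pi_1,b_2)'=(\pi_1,\pi_2)+(db_1,db_2)-\lambda(b_1,b_2)-\lambda(a_1,a_2).
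\]
The right side is symmetric, so $W$ is constant. Taking the second solution conjugate to the first shows that $J$ is constant. Finally, \eqref{flux} is obtained by expanding the square.
\end{proof}

For $\lambda\in I$ and $F=F_0=0$, it follows that
\begin{equation}\label{Xlow}
X'\ge\sigma L-C\eps r^{-1}N .
\end{equation}
If $\eps$ is small and $R$ is large, we also obtain, for general $F$ and $F_0$ and for $r\ge R$,
\begin{equation}\label{mono}
(r^{1/16}X)'\ge-Cr^{1/16}\big(\|F\|\,\|P\|+\|F_0\|\,\|a\|\big).
\end{equation}

Next we superpose solutions with the factor $e^{-ikt}$. The resulting functions of $(t,r)$ satisfy \eqref{sys} with $F=F_0=0$, with $k^2$ replaced by $-\partial_t^2$ and $\lambda$ by $c^2-\partial_t^2$. For such functions we put
\begin{gather*}
N=\|P\|^2+\|b_t\|^2,\qquad L=\|db\|^2+\|a_t\|^2+c^2\|a\|^2,\qquad X=N-L,\\
Y=2[P,b_t],\qquad Y_\pm=Y\pm c\,\partial_t\|a\|^2,\qquad Z=N+L+c[\Theta^-a,a],\\
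G=[\Theta^+db,db]+[\Theta^-a_t,a_t]+c^2[\Theta^-a,a]\ge\sigma L .
\end{gather*}
The outgoing and incoming parts of the wave are $y_+=b_t-P$ and $y_-=b_t+P$. Thus $2N=\|y_+\|^2+\|y_-\|^2$ and $2Y=\|y_-\|^2-\|y_+\|^2$.

\begin{prop}\label{laws}
We have
\begin{align}
\partial_rX-\partial_tY_+&=G+[\eta y_+,y_-]+2c[\eta b,P],\label{law1}\\
\partial_rY_--\partial_tZ&=c\,\partial_t[\eta b,b].\label{law2}
\end{align}
\end{prop}

\begin{proof}
The formulas \eqref{four} hold with $-k^2b$ replaced by $b_{tt}$, and they also hold for the $t$-derivatives. Now $\delta P=c\,\delta b+a_{tt}-c^2a$. Adding the formulas gives
\[
\partial_rX=\partial_tY+2c[a,a_{tt}]+2c\|a_t\|^2+G+[\eta b_t,b_t]-[\eta P,P]+2c[\eta b,P],
\]
which is \eqref{law1}. In the same way,
\begin{align*}
\partial_rY&=2[P'+\eta P,b_t]+2[P,P_t+da_t]\\
&=\partial_t\big(N+\|db\|^2+\|a_t\|^2-c^2\|a\|^2+2c[a,\delta b]+c[\eta b,b]\big).
\end{align*}
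Eliminating $2[a,\delta b]$ by the last line of \eqref{four} gives \eqref{law2}.
\end{proof}

\begin{lem}\label{trace}
Let $\nu$ be a finite measure on $\R$ such that
\begin{equation}\label{frost}
\nu([x,x+s])\le C_\nu s^{15/16}\qquad(x\in\R,\ s>0).
\end{equation}
Then every smooth compactly supported function $\Psi$ with values in a Hilbert space satisfies $\|\Psi\|_{L^2(\nu)}\le C'_\nu\|\Psi\|_{H^{1/16}(\R)}$.
\end{lem}

\begin{proof}
Let $\Psi=\sum_{j\ge0}\Psi_j$ be a Littlewood--Paley decomposition. Pointwise, $\|\Psi_j\|^2$ is bounded by a constant times its convolution with $2^j(1+2^j|x|)^{-2}$. By \eqref{frost}, every translate of this kernel has $\nu$-integral $O(2^{j/16})$. Hence
\[
\|\Psi_j\|_{L^2(\nu)}\lesssim2^{j/32}\|\Psi_j\|_{L^2(\R)}\lesssim2^{-j/32}\|\Psi\|_{H^{1/16}} .
\]
Now sum over $j$.
\end{proof}

\section{Slow decay of solutions}

The proof of Theorem \ref{main} rests on three estimates, given in Sections 4, 5 and 6. The first extends Kumura's growth estimate to forms. It needs no bound on the Ricci curvature.

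\begin{thm}\label{growth}
If $\omega\not\equiv0$ is a solution on $B(R,\infty)$, then $\liminf_{r\to\infty}r^{1/16}X(r)>0$.
\end{thm}

\begin{proof}
By \eqref{mono}, $r^{1/16}X$ is nondecreasing. So we assume that $X\le0$ everywhere and prove that $\omega=0$.

We first bring the system into the form of a second order equation. The $L^2$-closure of the closed $p$-forms on $S$ does not depend on $r$. Let $\Pi=\Pi(r)$ be the orthogonal projection onto it. Differentiating $\la\xi-\Pi\xi,\xi_0\ra=0$, for a fixed closed form $\xi_0$, gives
\[
(\Pi\xi)'=\Pi\xi'+\Pi\eta(1-\Pi)\xi .
\]
Write $b_2=\Pi b$ and $b_1=b-b_2$, and split $\pi$ in the same way. Note that $\Pi\,da=da$ and $\Pi\,\delta db=0$. Hence
\[
b_1'=\pi_1+cb_1-\Pi\eta b_1,\qquad \pi_2'=-c\pi_2-\lambda b_2-\Pi\eta\pi_2 .
\]
Put
\[
x=b_1+\lambda^{-1/2}\pi_2,\qquad z=\pi_1+cb_1-\lambda^{-1/2}(c\pi_2+\lambda b_2).
\]
Then $N=\|z\|^2+k^2\|x\|^2$, and
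\[
x'=z+O(\|x\|/r),\qquad z'=-k^2x+\delta db-\lambda^{1/2}da+O(N^{1/2}/r).
\]
Moreover, $\la\delta db-\lambda^{1/2}da,x\ra=L$, because $db_1=db$ and $\delta\pi_2=\delta\pi=-\lambda a$. Therefore $V=\|x\|^2$ and $Q=[x,z]$ satisfy
\begin{equation}\label{VQ}
V'=2Q+O(V/r),\qquad Q'=2\|z\|^2-X+O\big((VN)^{1/2}/r\big).
\end{equation}

In what follows $r$ is large. Since $N\le L$, \eqref{Xlow} gives $X'\ge\frac\sigma2L$. Hence
\[
-X(r)\ge\frac\sigma2\int_r^\infty L\ge\frac\sigma2\int_r^\infty N .
\]
In particular, $V$ and $Q$ are integrable. As $|V'|\le CN$, we get $V\le-C_*X$. By \eqref{VQ}, $Q$ is then nondecreasing, and so $Q\le0$.

Suppose that $V(r_1)>0$ for some large $r_1$. As long as $V>0$, put
\[
\vartheta=-Q/V\ge0,\qquad\Phi=-X/V\ge0,\qquad D=\|z\|^2/V-\vartheta^2\ge0 .
\]
Note that $L/V=\vartheta^2+D+k^2+\Phi$. From \eqref{VQ} and $X'\ge\frac\sigma2L$ we obtain
\[
\vartheta'=-2D-\Phi+O\big((L/V)^{1/2}/r\big),\qquad
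\Phi'\le-\frac\sigma2\,\frac LV+2\vartheta\Phi+O(\Phi/r).
\]
Consequently,
\[
(\Phi+\vartheta^2)'\le-\frac\sigma2\,\frac LV-4\vartheta D+O\Big(\frac L{rV}\Big)\le-\frac{\sigma k^2}4 .
\]
So $\vartheta$ stays bounded, and by \eqref{VQ} the function $V$ never reaches $0$. The last inequality therefore holds on all of $[r_1,\infty)$. This is impossible, since $\Phi+\vartheta^2\ge0$.

Thus $x=0$ for large $r$. Then $z=0$, and so $b=\pi=0$ and $a=0$ there. Unique continuation gives $\omega=0$.
\end{proof}

\section{Polynomial decay of reflected waves}

We now estimate the incoming part of a wave emitted from $S(R)$. We write $\la x\ra=(1+x^2)^{1/2}$. We first construct the multiplier.

\begin{lem}\label{weights}
There are smooth functions $A$ and $B$ on $\R\times[1,\infty)$, with $0\le A\le B\lesssim(|t|+r)^{1/2}$, such that
\[
\alpha=A+B,\qquad\beta=B-A,\qquad w_+=-(A_t+A_r),\qquad w_-=B_r-B_t
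\]
satisfy the following, with absolute constants:
\begin{enumerate}[\rm(i)]
\item $0<w_+\lesssim w_-$, \ $(\beta/r)^2\lesssim w_+w_-$, \ and $|A_t|\lesssim rw_+$;
\item $|\nabla\alpha|+|\nabla\beta|\lesssim r^{-1/2}\beta$;
\item $w_-\gtrsim\la t\ra^{1/8}r^{-3/4}$ and $\beta\gtrsim\la t\ra^{1/8}r^{1/4}$;
\item $w(t,r)\lesssim\la t-s\ra^2w(s,r)$ for $w=w_+$ and for $w=\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=t-r$ and $\rho=t+r+2\la\tau\ra$. Then
\[
|t|+r\le\rho\le5(|t|+r),\qquad(\partial_t+\partial_r)\rho=2,\qquad\la t\pm r\ra\lesssim\rho\lesssim r\la t\pm r\ra,
\]
and $|\nabla\rho|\lesssim1$. Let $\Gamma(x)=x\la x\ra^{-1/2}$. Then $\frac12\la x\ra^{-1/2}\le\Gamma'(x)\le\la x\ra^{-1/2}$, and so $\Gamma(t+r)-\Gamma(t-r)\approx r\rho^{-1/2}$. With constants $0<\theta\le\frac18$ and $\Lambda\ge1$, define
\begin{gather*}
A_0=\la\tau\ra^{1/2}\rho^{-\theta},\qquad\beta_1=\theta(r/\rho)^{1/4}A_0,\\
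\beta_0=\Lambda\big(\Gamma(t+r)-\Gamma(t-r)\big)\rho^{-\theta},\\
A=A_0-\beta_1,\qquad B=A_0+\beta_0+\beta_1 .
\end{gather*}
Differentiation gives
\[
w_+=\frac{2\theta A_0}\rho+\frac{\beta_1}{4r}-\Big(\frac12+2\theta\Big)\frac{\beta_1}\rho\ \ge\ \frac{\theta A_0}\rho+\frac{\beta_1}{4r}.
\]
It also gives, with absolute constants in the error terms,
\[
w_-=\Lambda\rho^{-\theta}\big(2\Gamma'(\tau)+O(\theta\rho^{-1/2})\big)+\frac{\beta_1}{4r}+O\Big(\frac{A_0}{\la\tau\ra}\Big).
\]
Fix $\theta$ small and then $\Lambda$ large. We obtain
\[
w_+\approx\frac{\beta_1}r\gtrsim\frac{A_0}\rho,\qquad w_-\approx\frac{A_0}{\la\tau\ra}+\frac{\beta_1}r,\qquad\beta\approx r\rho^{-1/2-\theta}+\beta_1 .
\]
These relations imply (iv). They also imply (i), because $(A_0/\rho)(A_0/\la\tau\ra)=\rho^{-1-2\theta}$ and $|A_t|\lesssim A_0/\la\tau\ra\lesssim rA_0/\rho$. For (ii), note that
\[
|\nabla\alpha|+|\nabla\beta|\lesssim\rho^{-\theta}\big(\la t-r\ra^{-1/2}+\la t+r\ra^{-1/2}\big)+\frac{\beta_1}r\lesssim r^{1/2}\rho^{-1/2-\theta}+\frac{\beta_1}r .
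\]
For (iii), if $r\le|t|/2$ then $\beta_1\approx r^{1/4}|t|^{1/4-\theta}$. If $r\ge|t|/2$, then $A_0/\la\tau\ra\gtrsim r^{-1/2-\theta}$ and $\beta_0\approx r^{1/2-\theta}$.
\end{proof}

We do not yet know that outgoing solutions exist at real energies. We therefore work with finite-dimensional approximations.

For an integer $\ell>R$, let $\Omega_\ell^q$ be the span of the eigenforms of degree $q$ of the Hodge Laplacian of $(S,g_R)$ with eigenvalue at most $\ell$. These spaces form a finite-dimensional complex. For $R\le r\le\ell$ we give $\Omega^q_\ell$ the inner product of Section 2. For $r\ge\ell$ we use $e^{\sigma(p-q)(r-\ell)}$ times the inner product at $r=\ell$.

Let $\delta$ now be the adjoint of $d$ in this complex, and define $\Theta_q$ by \eqref{der}. For $r<\ell$ these are compressions of the original operators. For $r>\ell$ we have $\eta=0$ and $\Theta^\pm=\sigma$. Hence $(*_1)$ and $(*_2)$ persist, and so do Propositions \ref{stat} and \ref{laws}. With $F=F_0=0$ and $a=-\lambda^{-1}\delta\pi$, the system \eqref{sys} is a linear ordinary differential equation for $(b,P)$.

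On $\Omega^p_\ell$, the operators $\delta d$ and $d\delta$ are $O(e^{-\sigma r})$ as $r\to\infty$. The usual Volterra iteration therefore gives, for each $k>0$ and $\xi\in\Omega^p_\ell$, a unique solution with
\begin{equation}\label{jost}
(b,P)=e^{ikr}\big\{(\xi,ik\xi)+O(e^{-\sigma r/2})\big\}.
\end{equation}
It is smooth in $k$. The quantities $P-ikb$, $db$, $a$ and all their $k$-derivatives decay exponentially in norm, locally uniformly in $k$. We call these solutions \emph{outgoing}. Any two of them have Wronskian zero, as one sees by letting $r\to\infty$.

Given $p$-forms $f,h\in H^1(S)$, let $f_\ell,h_\ell$ be their orthogonal projections to $\Omega^p_\ell$ at $r=R$. We impose the boundary conditions
\begin{equation}\label{bc}
b(R)-f_\ell\in d\Omega^{p-1}_\ell,\qquad\pi(R)-h_\ell\perp d\Omega^{p-1}_\ell .
\end{equation}
For $p=0$ this is the Dirichlet condition. In general it is chosen so that $db(R)=df_\ell$ and $\lambda a(R)=-\delta h_\ell$ are prescribed.

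The number of conditions in \eqref{bc} is $\dim\Omega^p_\ell$. If $f=h=0$, then $J=0$ at $r=R$, whereas \eqref{jost} gives $J=k\|\xi\|^2$, so $\xi=0$. Hence \eqref{bc} has a unique outgoing solution, and it is smooth in $k$. For this solution put
\[
\Psi_\ell(k;f,h)=\big(b(R),\ \pi(R),\ r^{-3/8}(P-ikb),\ r^{1/8}db,\ r^{1/8}a\big).
\]
The last three entries are measured in $L^2([R,\infty),dr)$. Fix $\chi\in C_0^\infty(0,\infty)$ with $\chi(k)=1$ whenever $c^2+k^2\in I$.

\begin{thm}\label{key}
If $\eps$ is small and $R$ is large, then, uniformly in $\ell$,
\[
\|\chi\Psi_\ell(\,\cdot\,;f,h)\|_{H^{1/16}(\R)}\le C_*\|(f,h)\|_{H^1(S)} .
\]
\end{thm}

\begin{proof}
Assume that $\|(f,h)\|_{H^1}=1$. Multiply the solution by $\chi(k)e^{-ikt}$ and integrate in $k$. We keep the letters $b,\pi,P,a$ for the results, which are Schwartz functions of $t$. We write $f(t)$ and $h(t)$ for the corresponding transforms of $f_\ell$ and $h_\ell$.

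Since $0\notin\operatorname{supp}\chi$, the function $b$ is the convolution in $t$ of $b_t$ with a fixed Schwartz function. Hence every weight $w$ as in Lemma \ref{weights}\,(iv) satisfies, at each $r$,
\begin{equation}\label{poinc}
\int w\|b\|^2dt\le C\int w\|b_t\|^2dt .
\end{equation}
The same holds for $a$, and for the weight $\la t\ra^{1/8}$.

Multiply \eqref{law1} by $\beta$ and \eqref{law2} by $\alpha=2A+\beta$. Add, and integrate over $\R\times[R,T]$. We have
\[
\beta N+\alpha Y=B\|y_-\|^2-A\|y_+\|^2,\qquad\beta Y+\alpha N=B\|y_-\|^2+A\|y_+\|^2 .
\]
Integration by parts therefore gives
\begin{equation}\label{ident}
\begin{aligned}
&\int_{r=R}(\beta X+\alpha Y_-)\,dt+E_T=\int_{r=T}(\beta X+\alpha Y_-)\,dt\\
&\qquad-\iint\Big\{\beta\big[\eta(y_++2cb),y_-\big]-2cA_t[\eta b,b]\Big\}+\iint O\big((|\nabla\alpha|+|\nabla\beta|)L\big),
\end{aligned}
\end{equation}
where
\[
E_T=\iint\big(w_+\|y_+\|^2+w_-\|y_-\|^2+\beta G\big)\,dt\,dr .
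\]
The constant in the last term of \eqref{ident} depends only on $c$ and $\sigma$. We estimate the other terms in turn.

By Lemma \ref{weights}\,(ii) and $G\ge\sigma L$, the last term is at most $E_T/4$ if $R$ is large.

By Lemma \ref{weights}\,(i) and $(*_1)$, the expression in braces is bounded by
\[
C\eps\big(w_+\|y_+\|^2+w_+\|b\|^2+w_-\|y_-\|^2\big).
\]
Apply \eqref{poinc}, and use $2b_t=y_++y_-$ and $w_+\lesssim w_-$. The integral of this expression is then at most $C\eps E_T$, which is at most $E_T/4$ for small $\eps$.

At $r=T$ the integrand is at most $B\|y_-\|^2+C\alpha L$. By \eqref{jost}, the integral of this bound tends to $0$ as $T\to\infty$.

At $r=R$ the quantity $L$ is prescribed by \eqref{bc}, so that $\int\alpha L\,dt\le C_*$. Moreover, $[\pi-h(t),b_t-\partial_tf(t)]=0$, and therefore
\[
Y=2[\pi,\partial_tf(t)]+2[h(t),b_t-\partial_tf(t)]+c\,\partial_t\|b\|^2 .
\]
Put $E_0=\int_{r=R}\beta N\,dt$. The functions $f(t)$ and $h(t)$ decay rapidly in $t$. By \eqref{poinc} and Lemma \ref{weights}\,(ii),
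\[
\Big|\int_{r=R}\alpha Y\,dt\Big|\le C_*(1+E_0^{1/2})+|c|\int_{r=R}|\alpha_t|\,\|b\|^2dt\le C_*(1+E_0^{1/2})+CR^{-1/2}E_0 .
\]
For large $R$, the first term of \eqref{ident} is thus at least $\frac12E_0-C_*$.

Altogether, $E_0+E_\infty\le C_*$. By Lemma \ref{weights}\,(iii), this gives
\[
\int\la t\ra^{1/8}\Big\{N(t,R)+\int_R^\infty\big(r^{-3/4}\|y_-\|^2+r^{1/4}L\big)\,dr\Big\}\,dt\le C_* .
\]
Since $y_-$ is the transform of $\chi(P-ikb)$, the theorem follows from \eqref{poinc} and Plancherel's theorem.
\end{proof}

\section{Radiation condition off a thin set of energies}

Let $\cB$ be the $L^2$-closure of the exact $p$-forms on $S(R)$.

\begin{thm}\label{rad}
Let $\nu$ be a finite measure on $I$ satisfying \eqref{frost}. For $\nu$-almost every $\lambda$, there is a linear map sending each pair $(f,h)$ of smooth $p$-forms on $S$ to a solution $\psi=\psi_{f,h}$ on $B(R,\infty)$. This solution has boundary values $b(R),\pi(R)\in L^2(S)$ for which \eqref{green} holds, and:
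\begin{enumerate}[\rm(a)]
\item $b(R)-f\in\cB$ and $\pi(R)-h\perp\cB$;
\item $\int_R^\infty r^{-3/4}\|P-ikb\|^2dr<\infty$;
\item $\int_{B(R,T)}(|\psi|^2+|d_M\psi|^2)\,dv_g=O(T)$;
\item $W(\psi_{f,h},\psi_{\tilde f,\tilde h})|_{r=R}=0$ for any two pairs.
\end{enumerate}
\end{thm}

\begin{proof}
The change of variable from $\lambda$ to $k$ preserves \eqref{frost}. Choose $m$ so that the inclusion $H^m(S)\subset H^1(S)$ is Hilbert--Schmidt. Let $(f_j,h_j)$ be an orthonormal basis of the pairs in $H^m$. By Theorem \ref{key} and Lemma \ref{trace},
\[
\sup_\ell\int\sum_j\|\Psi_\ell(k;f_j,h_j)\|^2\,d\nu<\infty .
\]
By Fatou's lemma, for $\nu$-almost every $k$ there is a sequence $\ell\to\infty$ along which
\[
\|\Psi_\ell(k;f,h)\|\le C_k\|(f,h)\|_{H^m}\qquad\text{for all }(f,h).
\]
The flux $J$ is then bounded, because it equals its value at $R$. By \eqref{flux}, $\int_R^T(N+L)\,dr\le C'_kT\|(f,h)\|^2_{H^m}$ for $T\le\ell$.

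Pass to a subsequence along which, for all $(f,h)$, the forms $b,a,\pi,db$ converge weakly in $L^2$ on bounded ranges of $r$, and $b(R),\pi(R)$ converge weakly in $L^2(S)$. The limit $\psi$ depends linearly on $(f,h)$ and satisfies (a), (b) and (c).

Let $\varphi$ be a smooth test form with values in some fixed $\Omega^p_{\ell_0}\oplus\Omega^{p-1}_{\ell_0}$. For large $\ell$, the approximate solution $\psi_\ell$ satisfies
\[
\int\big\{g(d_M\psi_\ell,d_M\varphi)-\lambda g(\psi_\ell,\varphi)\big\}\,dv_g=-(\pi_{\psi_\ell}(R),b_\varphi(R)).
\]
This passes to the limit, and then extends by density to all smooth $\varphi$ with compact support in $[R,\infty)\times S$. Stokes' formula
\[
\int\big\{g(d_M\psi_\ell,d_M\varphi)-g(\psi_\ell,\delta_Md_M\varphi)\big\}\,dv_g=-(b_{\psi_\ell}(R),\pi_\varphi(R))
\]
also passes to the limit. Together they give \eqref{green}, and in particular $\psi$ is a solution.

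Finally, for two approximate solutions, \eqref{bc} gives
\[
(b,\tilde\pi)=(f_\ell,\tilde\pi)+(b,\tilde h_\ell)-(f_\ell,\tilde h_\ell)\qquad\text{at }r=R.
\]
By (a), the same identity holds for the limits, with $f$ and $\tilde h$ in place of $f_\ell$ and $\tilde h_\ell$. Each term on the right contains at most one weakly convergent factor. Hence the Wronskians converge, and (d) follows.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{all}}

In this section and the next, $\|\cdot\|_M$ and $\la\cdot,\cdot\ra_M$ refer to $L^2(M)$. Let $\zeta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We put $\zeta_\kappa=\zeta(\kappa r)$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $H=H_p$. Let $\phi$ be a real form in the range of $1_I(H)$, and let $\mu$ be its spectral measure. We first prove that $\mu$ is absolutely continuous.

\smallskip
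\emph{Step 1: approximate eigenforms.}
Forms in the range of $1_I(H)$ are coclosed, and all powers of $\Delta_p$ are bounded on them. So for every compact domain $K\subset M$ and every $m$, the map $u\mapsto u(H)\phi|_K$ is bounded from $L^2(\mu)$ to $H^m(K)$. Since $m$ is arbitrary, these maps are Hilbert--Schmidt. Hence there are smooth real forms $\omega_\lambda$ on $M$, with $\lambda\mapsto\omega_\lambda|_K$ in $L^2(\mu;H^m(K))$, such that
\[
u(H)\phi=\int u(\lambda)\,\omega_\lambda\,d\mu(\lambda).
\]
Taking $u$ to be an indicator function shows that $\omega_\lambda\not\equiv0$ for $\mu$-almost every $\lambda$. For $\kappa>0$ put
\[
m_\kappa=\int\frac{\kappa\,d\mu(x)}{(x-\lambda)^2+\kappa^2},\qquad
\varphi_\kappa=\frac\kappa{m_\kappa}\big((H-\lambda)^2+\kappa^2\big)^{-1}\phi .
\]
The spectral theorem gives
\begin{equation}\label{quasi}
\|\varphi_\kappa\|_M^2+\|d_M\varphi_\kappa\|_M^2\le\frac C{\kappa m_\kappa},\qquad\|(H-\lambda)\varphi_\kappa\|_M^2\le\frac\kappa{m_\kappa}.
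\end{equation}
We apply the differentiation theorem for measures as $\kappa\to0$. For $\mu$-almost every $\lambda$, we have $\liminf m_\kappa>0$ and $\varphi_\kappa\to\omega_\lambda$ locally in $C^\infty$. For almost every $\lambda$ with respect to the singular part $\mu_{\rm s}$ of $\mu$, we have $m_\kappa\to\infty$.

By \eqref{quasi}, $\omega_\lambda$ is a solution on $M$. By unique continuation, it does not vanish identically on $B(R,\infty)$.

\smallskip
\emph{Step 2: $\mu$ has dimension at least $15/16$.}
By Theorem \ref{growth}, $X(r_1)>0$ for $\omega_\lambda$ at some $r_1>R$. So, for small $\kappa$, the value $X(r_1)$ for $\varphi_\kappa$ is bounded below by a positive constant. Apply \eqref{mono} to $\varphi_\kappa$, multiply by $\zeta_\kappa$, and integrate over $[r_1,\infty)$. By \eqref{quasi},
\[
r_1^{1/16}X(r_1)\le C\kappa^{-1/16}\Big(\kappa\cdot\frac1{\kappa m_\kappa}+\Big(\frac\kappa{m_\kappa}\Big)^{1/2}\Big(\frac1{\kappa m_\kappa}\Big)^{1/2}\Big)\le\frac{C\kappa^{-1/16}}{m_\kappa}.
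\]
Hence $\mu([\lambda-\kappa,\lambda+\kappa])\le2\kappa m_\kappa\le C_\lambda\kappa^{15/16}$ for $\mu$-almost every $\lambda$ and all $\kappa>0$. The restriction of $\mu$ to each set $\{C_\lambda\le j\}$ satisfies \eqref{frost}. Therefore the conclusion of Theorem \ref{rad} holds for $\mu$-almost every $\lambda$.

\smallskip
\emph{Step 3: $\mu_{\rm s}=0$.}
Otherwise there is a $\lambda$ at which all of the above holds and $m_\kappa\to\infty$. Let $\tilde\psi=\psi_{\tilde f,\tilde h}$, and apply \eqref{green} with the test form $\zeta_\kappa\varphi_\kappa$. We have
\[
(\delta_Md_M-\lambda)(\zeta_\kappa\varphi_\kappa)=\zeta_\kappa(H-\lambda)\varphi_\kappa-\iota_{\nabla\zeta_\kappa}d_M\varphi_\kappa+\delta_M(d_M\zeta_\kappa\wedge\varphi_\kappa).
\]
In the last term, move $\delta_M$ onto $\tilde\psi$. Theorem \ref{rad}\,(c) and \eqref{quasi} then give
\[
\big|W(\tilde\psi,\varphi_\kappa)|_{r=R}\big|\lesssim\kappa^{-1/2}\Big\{\Big(\frac\kappa{m_\kappa}\Big)^{1/2}+\kappa\Big(\frac1{\kappa m_\kappa}\Big)^{1/2}\Big\}\longrightarrow0 .
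\]
So $W(\tilde\psi,\omega_\lambda)=0$ at $r=R$.

Now let $f$ and $h$ be the values at $r=R$ of the components $b$ and $\pi$ of $\omega_\lambda$. The boundary values of $\omega_\lambda-\psi_{f,h}$ satisfy $b\in\cB$ and $\pi\perp\cB$. By (d) and (a),
\[
0=W(\omega_\lambda-\psi_{f,h},\tilde\psi)=(b,\tilde h)-(\pi,\tilde f)
\]
for all smooth $\tilde f$ and $\tilde h$. Hence these boundary values vanish. By \eqref{green}, the extension of $\omega_\lambda-\psi_{f,h}$ by zero is a weak solution on $M$, and so it vanishes identically.

Thus $\omega_\lambda$ satisfies (b). It is real, so $J=0$, and \eqref{flux} gives $\int r^{-3/4}N\,dr<\infty$. But $N\ge X\gtrsim r^{-1/16}$ by Theorem \ref{growth}. This contradiction shows that $H$ is purely absolutely continuous on $I$.

\smallskip
\emph{Step 4: multiplicity.}
Let $K=\overline{B(R+1,R+2)}$. Choose $m$ so that the inclusion $T:H_0^m(K)\to L^2(M)$ is Hilbert--Schmidt. For Lebesgue-almost every $\lambda$, the operators
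\[
\kappa\,T^*\big((H-\lambda)^2+\kappa^2\big)^{-1}T
\]
converge as $\kappa\to0$ to a constant multiple of the density $D(\lambda)$ of the operator measure $T^*1_{(\cdot)}(H)T$; see \cite[\S6.1]{Y}. The spectral multiplicity at $\lambda$ is at least the rank of $D(\lambda)$, almost everywhere.

Theorem \ref{rad} applies to Lebesgue measure on $I$. Take $\lambda$ for which its conclusion and the above convergence hold. The solutions $\psi_{f,h}$ form an infinite-dimensional space. Indeed, by \eqref{green} and (a), $\psi_{f,h}=0$ forces $f\in\cB$ and $h\perp\cB$.

For such a solution $\psi$, put
\[
\psi^\circ=(1-\zeta(r-R))\psi,\qquad\gamma=(\delta_Md_M-\lambda)\psi^\circ .
\]
Then $\gamma$ is smooth and supported in $K$. If $D(\lambda)$ had finite rank, we could choose $\psi\neq0$ with $D(\lambda)\gamma=0$. For $v=(H-\lambda-i\kappa)^{-1}\gamma$ we would have $\kappa\|v\|_M^2\to0$. Also $\kappa\|d_Mv\|_M^2\to0$, since $\|d_Mv\|_M^2=\operatorname{Re}\la\gamma,v\ra_M+\lambda\|v\|^2_M$.

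Test the equation for $v$ against $\zeta_\kappa\psi^\circ$, and the equation for $\psi^\circ$ against $\zeta_\kappa v$. By (c), the terms containing $\kappa$ or $d_M\zeta_\kappa$ tend to zero, and we get
\[
\la\gamma,\psi^\circ\ra_M=\la v,\gamma\ra_M+o(1).
\]
The imaginary part of the right side is $\kappa\|v\|_M^2+o(1)\to0$. By Green's formula, the imaginary part of the left side is $\pm J$, where $J$ is the flux of $\psi$. So $J=0$. As in Step 3, (b) and \eqref{flux} contradict Theorem \ref{growth}. Hence the multiplicity is infinite almost everywhere on $I$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fun} and \ref{curv}]
In Theorem \ref{fun} we have $\Theta_0=o(r^{-1})$, and $\Theta_1=\Theta_0-2\cA\le-\sigma$ for large $r$. In Theorem \ref{curv}, take $c=c_p$. Then $\Theta_q=2(p-q)+O(|\cA-1|)$, with a constant depending only on $n$, and Proposition \ref{comp} gives $(*_1)$ and $(*_2)$. In both cases, apply Theorem \ref{main} to the compact intervals in question.
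\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $c=c_p$, and suppose that $\lambda\in(0,c^2)$ lies in the essential spectrum of $H_p$. Take orthonormal forms $\varphi_j$ in the range of $1_{(\lambda-1/j,\lambda+1/j)}(H_p)$, for large $j$. They are coclosed. By elliptic regularity, they tend to $0$ locally in $C^\infty$.

On each end, integrate \eqref{Xprime} over $[R,\infty)$, with $k^2=\lambda-c^2<0$. The function $X$ is integrable, $\eta\to0$ at infinity, and $\|(H_p-\lambda)\varphi_j\|_M\to0$. Hence $\int L\,dr\to0$. By \eqref{four},
\[
(\|b\|^2-\|a\|^2)'=2[P,b]+[\eta b,b]+O(\|a\|^2),
\]
so $\int[P,b]\,dr\to0$ as well. It follows that
\[
\int\|\pi\|^2dr=\int\|P-cb\|^2dr\ge c^2\int(\|b\|^2+\|a\|^2)\,dr-o(1).
\]
Summing over the ends gives $\lambda=\lim\|d_M\varphi_j\|_M^2\ge c^2$, a contradiction.

Thus the spectrum of $H_p$ in $(0,c_p^2)$ is discrete. By Theorem \ref{curv}, $H_p$ has infinite Lebesgue spectrum on $(c_p^2,\infty)$. Both facts apply to hyperbolic space too. The Hodge decomposition completes the proof.
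\end{proof}

\section{Example}

\begin{proof}[Proof of Theorem \ref{ex}]
Take $p=0$, $c=\frac{n-1}2$ and $k=1$. For a metric $dr^2+f(r)^2g_{S^{n-1}}$ we have $\eta=(n-1)(f'/f-1)$. A radial solution $u=e^{-cr}b$ satisfies
\[
b''+\eta b'+(1-c\eta)b=0 .
\]
Write $b=\varrho\sin\vartheta$ and $b'=\varrho\cos\vartheta$. Then $N$ is a constant multiple of $\varrho^2\exp\int\eta$, and
\begin{equation}\label{pruf}
\vartheta'=1+\eta\sin\vartheta\,(\cos\vartheta-c\sin\vartheta),\qquad(\log N)'=\eta\,(c\sin2\vartheta-\cos2\vartheta).
\end{equation}
Fix a large $r_0$. For $r\le r_0$ let $f=\sinh r$, and let $u$ be the radial solution that is regular at the origin. For $r\ge r_0$, solve the first equation in \eqref{pruf} with
\[
\eta=\zeta(r-r_0)\,(n-1)(\coth r-1)+\big(1-\zeta(r-r_0)\big)\frac{\cos2\vartheta}{r\log r},
\]
and recover $f$ from $\eta$. The resulting metric is smooth. Both $\eta$ and $\eta'$ are $O(1/(r\log r))$, and hence so is $\Kr+1$. If $r_0$ is large, then $\Kr<0$.

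Since $\vartheta'=1+O(1/(r\log r))$, integration by parts in \eqref{pruf} gives $\log N=-\frac12\log\log r+O(1)$. Therefore $\int_{r<T}(u^2+|\nabla u|^2)\,dv_g=o(T)$. It follows that
\[
\|(-\Delta-\lambda+i\kappa)(\zeta_\kappa u)\|_M=o(\kappa^{1/2}).
\]
Choose $\phi\in C_0^\infty$ with $\int\phi u\,dv_g=1$, and put $v=(-\Delta-\lambda-i\kappa)^{-1}\phi$. For small $\kappa$,
\[
1=\big\la v,(-\Delta-\lambda+i\kappa)(\zeta_\kappa u)\big\ra_M=o(\kappa^{1/2})\,\|v\|_M .
\]
Thus $\operatorname{Im}\la v,\phi\ra_M=\kappa\|v\|_M^2\to\infty$.
\end{proof}

\section{Remarks}

The proof of Theorem \ref{main} never differentiates $\Delta r$ or $\cA$, either radially or along $S(r)$. In this respect it also improves the eigenvalue theorem of \cite{K10}, whose version in terms of $\nabla dr$ assumes a lower bound on $\mathrm{Ric}(\nabla r,\nabla r)$.

Jitomirskaya and Liu \cite{JL2} phrase their conjecture for $|\Kr+1|\le C/r$ with arbitrary $C$. Theorem \ref{curv} excludes singular continuous spectrum for $o(r^{-1})$ at all energies above the threshold, and for small $C$ on any given compact interval. It makes no claim for large $C$, where eigenvalues can occur. We have not tried to optimize $\eps$ or the exponents.

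Condition $(*_2)$ is what absorbs the angular terms in \eqref{ident}. The method therefore does not apply as it stands to conical ends, where $\cA$ is of order $r^{-1}$.

\end{document}
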